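\documentclass[12pt,3p,preprint,sort&compress]{elsarticle}
\usepackage[colorlinks=true]{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Surpassing the Borexino limit on a light $L_\mu$-$L_\tau$ boson
with ${}^8$B solar neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borexino limits on a light $Z'$ coupled to the $L_\mu$-$L_\tau$ current
are dominated by the uncertainty of the predicted ${}^7$Be flux. We
obtain a limit that needs no flux prediction. The $Z'$ changes the
${}^8$B neutrino-electron scattering rate in Super-Kamiokande, but not
the deuteron rates in SNO or the reactor oscillations in JUNO, and these
two measurements fix the Standard Model expectation for the first. For
the normal mass ordering and the current mixing parameters we find
$g_{Z'}<3.4\times10^{-5}\,(m_{Z'}^2/\text{MeV}^2+7.6)^{1/2}$ at 90\%
C.L. Above $m_{Z'}\approx3$\,MeV this is stronger than the Borexino
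limit for either solar metallicity. The gain in the coupling reaches a
factor of 1.3 over the high-metallicity limit and 1.5 over the limit of
Gninenko and Gorbunov. Interference makes the result depend on
$\theta_{23}$ and $\delta_{CP}$, and we give this dependence in closed
form. For lighter $Z'$, calibrating the ${}^7$Be flux with SNO removes
the metallicity ambiguity of the Borexino limit.
\end{abstract}

\maketitle

{\bf 1.} New forces that avoid the first generation of fermions can be
light and still escape detection. The simplest anomaly-free example is a
vector boson $Z'$ coupled to the difference of the muon and tau lepton
currents \cite{model},
\begin{equation}
\label{lagr}
{\cal L}=g_{Z'}Z'_\rho\left(\bar\mu\gamma^\rho\mu
+\bar\nu_\mu\gamma^\rho\nu_\mu-\bar\tau\gamma^\rho\tau
-\bar\nu_\tau\gamma^\rho\nu_\tau\right).
\end{equation}
It was long studied as an explanation of the muon $(g-2)_\mu$. With the
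2025 Standard Model (SM) prediction, the difference between experiment
and theory is $\Delta a_\mu=38(63)\times10^{-11}$ \cite{wp25}, so this
observable now constrains the model. The $Z'$ remains of interest as a
mediator to dark matter and as a source of features in the cosmic
neutrino spectrum \cite{araki}, and NA64 searches for it directly
\cite{na64}.

At masses of a few MeV the leading laboratory limit comes from the
${}^7$Be solar neutrino rate in Borexino \cite{bx1,bx2}, see
Ref.\,\cite{kamada}. Gninenko and Gorbunov \cite{gg} corrected the
flavor content of the flux and included the error of the Standard Solar
Model (SSM). They concluded that the $Z'$ may add up to 23\% to the rate.
Amaral et al.\ \cite{amaral} included the interference with the SM
amplitude and gave separate limits for a high-metallicity (HZ) and a
low-metallicity (LZ) Sun. Kelly et al.\ \cite{kelly} found consistent
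results with Phase-III data. Borexino is still the reference bound in
this mass range \cite{endo}. More ${}^7$Be data can hardly improve it:
the rate is measured to 2.7\%, while the flux is predicted to 6\% and
differs by almost 10\% between the HZ and LZ models.

We therefore turn to ${}^8$B neutrinos, whose flux is measured. The idea
of comparing Super-Kamiokande (SK) with SNO is old \cite{vfl}. Joshipura
and Mohanty used it to bound the $\nu_\tau$ magnetic moment and charge
radius \cite{jm}, and the same data enter global fits of contact
interactions \cite{coloma}. Ref.\,\cite{amaral} remarked that the $Z'$
affects ${}^8$B scattering but not reactor experiments, and left the
analysis open. To our knowledge no limit on the model \eqref{lagr} has
been derived in this way. All numbers below follow by hand from
published inputs and the formulas given.

{\bf 2.} We assume three active neutrinos and no tree-level mixing of
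$Z'$ with the SM bosons, as in Refs.\,\cite{gg,amaral,kelly}. For a
neutrino of energy $E$ and an electron of recoil energy $T$,
\begin{equation}
\label{xsec}
\frac{d\sigma}{dT}=\frac{2G_F^2m_e}{\pi}\,S(g_L,g_R),\qquad
S=g_L^2+g_R^2(1-y)^2-g_Lg_Rz,
\end{equation}
where $y=T/E$ and $z=m_eT/E^2$. With the electroweak corrections of
Ref.\,\cite{bks}, $(g_L,g_R)=(0.724,\,0.230)$ for $\nu_e$ and
$(-0.271,\,0.235)$ for $\nu_{\mu,\tau}$. We neglect the difference of
0.002 between the $\nu_\mu$ and $\nu_\tau$ couplings, and call the
corresponding functions $S_e$ and $S_a$.

Muon and tau loops mix $Z'$ with the photon. This shifts
$g_{L,R}\to g_{L,R}-\xi$ for $\nu_\mu$ and $g_{L,R}\to g_{L,R}+\xi$ for
$\nu_\tau$, where \cite{amaral}
\begin{equation}
\label{xi}
\xi(T)=\frac{\alpha}{3\pi}\ln\frac{m_\tau^2}{m_\mu^2}\;
\frac{g_{Z'}^2}{2\sqrt2\,G_F\,(m_{Z'}^2+2m_eT)}
=\frac{1.325\times10^{8}\,\text{MeV}^2\;g_{Z'}^2}{m_{Z'}^2+2m_eT}\,.
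\end{equation}
The amplitude is diagonal in flavor and the final neutrino is not
observed. Hence only the flavor probabilities $P_{e\alpha}$ enter the
rate. Define $P=P_{ee}$ and $D=P_{e\mu}-P_{e\tau}$. Expanding
\eqref{xsec} in $\xi$, one finds that the rate is proportional to
\begin{equation}
\label{kernel}
K=PS_e+(1-P)S_a+(1-P)\,Q\,\xi^2+D\,I\,\xi\,,
\end{equation}
with
\begin{equation}
\label{QI}
Q=1+(1-y)^2-z\,,\qquad I=0.542-0.470\,(1-y)^2-0.036\,z\,.
\end{equation}
For ${}^8$B neutrinos $P\approx1/3$, compared with $P\approx0.53$ for
${}^7$Be. The new term is then larger and the SM term is smaller.

Three ingredients of our analysis are insensitive to $Z'$.
\begin{itemize}
\item[(i)] The $Z'$ couples to ordinary matter through its electric
charge. It gives no potential in a neutral medium, so the propagation is
standard \cite{amaral}.
\item[(ii)] Charged-current (CC) reactions are unchanged. These include
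$\nu_ed\to ppe^-$ in SNO and inverse beta decay in JUNO.
\item[(iii)] The neutral-current (NC) breakup $\nu d\to\nu pn$ is an
axial transition at leading order, while $Z'$ couples to a vector
current. The leading correction is the interference with weak magnetism,
of relative order $2\xi|D|\mu_VE/(g_Am_N)$ with $\mu_V=4.7$. This is at
most about 0.5\% for the values of $\xi$ and $D$ at our limits.
\end{itemize}

Solar neutrinos arrive as an incoherent mixture of mass states. For
adiabatic conversion their weights are
\[
w_{1,2}=\tfrac12c_{13}^2(1\pm c),\quad w_3=s_{13}^2,\qquad
c=\frac{\cos2\theta_{12}-\beta}
{\sqrt{(\cos2\theta_{12}-\beta)^2+\sin^22\theta_{12}}}\,,
\]
where $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$ and
$\beta=2EVc_{13}^2/\Delta m_{21}^2$. The mean potential in the ${}^8$B
production region is $V=6.81\times10^{-12}$\,eV \cite{hls}. Put
$p=(1+c\cos2\theta_{12})/2$. Averaging over day and night with the
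standard regeneration factor \cite{hls} gives
\begin{equation}
\label{Pee}
P=s_{13}^4+c_{13}^4\left(p-\tfrac14\,c\,\beta_\oplus\sin^22\theta_{12}\right).
\end{equation}
Here $\beta_\oplus$ is $\beta$ evaluated at
$V_\oplus=1.14\times10^{-13}$\,eV, and the Earth term is about 0.005.

To find $D$, put
$J=s_{13}\sin2\theta_{12}\sin2\theta_{23}\cos\delta_{CP}$. In the
standard parametrization of the mixing matrix, the differences
$|U_{\mu i}|^2-|U_{\tau i}|^2$ for $i=1,2,3$ are
\[
(s_{12}^2-c_{12}^2s_{13}^2)\cos2\theta_{23}+J,\quad
(c_{12}^2-s_{12}^2s_{13}^2)\cos2\theta_{23}-J,\quad
-c_{13}^2\cos2\theta_{23}.
\]
Summing them with the weights $w_i$ and neglecting the Earth term, we get
\begin{equation}
\label{D}
D=c_{13}^2\left\{\left[1-p-s_{13}^2(1+p)\right]\cos2\theta_{23}
+c\,J\right\}.
\end{equation}
The dependence of the solar flavor composition on $\delta_{CP}$ is known,
see e.g.\ Ref.\,\cite{brdar}. What matters here is that $c$ is large and
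negative for ${}^8$B neutrinos. The interference in \eqref{kernel} is
then sizable, and it is constructive for the currently favored
$\cos\delta_{CP}<0$.

We take $\sin^2\theta_{12}=0.3036\pm0.0064$ and
$\Delta m^2_{21}=(7.388\pm0.078)\times10^{-5}$\,eV$^2$ from JUNO alone
\cite{juno}, so that no solar scattering data enter them, and
$s_{13}^2=0.022$. The resulting $c$ and $P$ are listed in
Table~\ref{tab:in}, together with the ${}^8$B spectrum in the analytic
form $\lambda(E)=8.52\times10^{-6}E^2(15.1-E)^{2.75}$, with $E$ in MeV
\cite{bu}.

\begin{table}[htb]
\centering\footnotesize
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{c|ccccccccccc}
$E$, MeV&4&5&6&7&8&9&10&11&12&13&14\\\hline
$\lambda$&.1021&.1231&.1331&.1315&.1196&.0997&.0752&.0499&.0275&.0111&.0022\\
$-c$&.336&.484&.600&.687&.752&.801&.838&.866&.888&.905&.918\\
$P$&.4164&.3893&.3683&.3526&.3411&.3327&.3265&.3219&.3185&.3160&.3141
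\end{tabular}
\caption{The ${}^8$B spectrum (per MeV), the matter mixing parameter and
the survival probability \eqref{Pee}.\label{tab:in}}
\end{table}

{\bf 3.} SK quotes its elastic scattering rate as an equivalent flux of
unoscillated $\nu_e$. Here and below fluxes are in units of
$10^6$\,cm$^{-2}$s$^{-1}$. For SK-IV, the most precise phase
\cite{sk},
\begin{equation}
\label{SK}
\Phi_{ES}=2.314\pm0.014\pm0.040\,.
\end{equation}
In terms of the total ${}^8$B flux $\Phi_B$,
\begin{equation}
\label{resp}
\frac{\Phi_{ES}}{\Phi_B}
=\frac{\int dE\,dT\,\lambda\,u(T)\,K}{\int dE\,dT\,\lambda\,u(T)\,S_e}
\equiv R\,(1+f)\,,
\end{equation}
where $R$ is the SM value and $f$ is the fractional excess due to $Z'$.
The weight $u(T)$ is the detection efficiency multiplied by the
statistical weight of a signal event in the SK fit, so $0\le u\le1$.

We do not model $u$ in detail, because the result depends on it weakly.
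Consider a step function, $u=\theta(T-T_0)$, and write
$T_m=2E^2/(2E+m_e)$ for the maximal recoil energy. The integrals of $1$,
$z$ and $(1-y)^2$ over $T$ are
\[
n_0=T_m-T_0,\qquad n_1=\frac{m_e(T_m^2-T_0^2)}{2E^2},\qquad
n_2=\frac{(E-T_0)^3-(E-T_m)^3}{3E^2}.
\]
Summing over the columns of Table~\ref{tab:in} with $T_m>T_0$, we form
$N_k=\sum\lambda n_k$ and $N_k^P=\sum\lambda Pn_k$. Let $S_e[N]$ denote
$S_e$ with $1,\,z,\,(1-y)^2$ replaced by $N_0,\,N_1,\,N_2$, and
similarly for $S_a$, $Q$ and $I$. With $W=S_e[N^P]+S_a[N-N^P]$ we have
\begin{equation}
\label{RAB}
R=\frac{W}{S_e[N]}\,,\qquad A\equiv\frac{Q[N-N^P]}{W}\,,\qquad
B\equiv\frac{I[N]}{W}\,.
\end{equation}
Table~\ref{tab:sums} gives these numbers and the mean recoil energy
$\bar T$.

\begin{table}[htb]
\centering\small
\begin{tabular}{c|ccc|ccc|cccc}
$T_0$&$N_0$&$N_1$&$N_2$&$N_0^P$&$N_1^P$&$N_2^P$&$R$&$A$&$B$&$\bar T$\\\hline
3.5&3.125&.1378&.3773&1.062&.0478&.1258&.444&3.06&2.08&6.03\\
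5.5&1.644&.0715&.1052&.5449&.0239&.0343&.434&3.02&2.26&7.45\\
7.5&.6753&.0281&.0217&.2192&.0092&.0070&.426&3.03&2.38&8.95
\end{tabular}
\caption{The sums and coefficients in \eqref{RAB} for three effective
thresholds. Energies are in MeV.\label{tab:sums}}
\end{table}

The three rows bracket the true response. The first row is the SK-IV
analysis threshold, with all events weighted equally. Any softer response
would raise $R$ and so strengthen our limit.

The last row is the hardest response compatible with the published
statistical error. SK expects 294.7 unoscillated events per day in
32.5\,kt for a flux of 5.25 \cite{sk}. For the flux \eqref{SK}, this
means $2.67\times10^5$ scatterings in 22.5\,kt over 2970 days. The
fitted signal of $65443\pm390$ events has the statistical power of
$(65443/390)^2=2.8\times10^4$ background-free events. Therefore the mean
of $u$ over all scatterings is 0.105. The ratio of the oscillated to the
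unoscillated recoil spectrum falls with $T$. So, among all $0\le u\le1$
with this mean, $R$ is smallest for the step function that keeps the
hardest 10.5\% of the recoils. Without a threshold $S_e[N]=3.47$, and for
$T_0=7.5$\,MeV it is 0.350, or 10.1\% of the total. This step thus lies
just below 7.5\,MeV.

We use the middle row and treat $T_0$ as uniformly distributed between
the two extremes, which gives a 1.2\% error on $R$. We also report below
the effect of taking the unfavorable extreme.

By \eqref{kernel}, the excess is
$f=A\langle\xi^2\rangle+B\langle D\xi\rangle$. The two averages are taken
with the positive weights $\lambda(1-P)Q$ and $\lambda I$. Their mean
recoil energies agree to 1\%, so we identify them, and we replace the
slowly varying $D$ by its mean $\bar D$. Put
$\bar\xi=\langle\xi\rangle$. Since $\langle\xi^2\rangle\ge\bar\xi^2$ and
$\xi(T)$ is convex, for any $m_{Z'}$
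\begin{equation}
\label{signal}
f\ge3.02\,\bar\xi^2+2.26\,\bar D\,\bar\xi\,,\qquad
\bar\xi\ge\xi(\bar T)\,,\qquad 2m_e\bar T=7.6\,\text{MeV}^2.
\end{equation}
The mean value of $c$ is $-0.81$, so \eqref{D} gives
\begin{equation}
\label{Dbar}
\bar D=0.62\cos2\theta_{23}-0.108\,\sin2\theta_{23}\cos\delta_{CP}\,.
\end{equation}

{\bf 4.} It remains to fix $\Phi_B$. We avoid the combined SNO fit
\cite{snoall}, because it assumes the SM cross section for SNO's own
electron scattering events. Instead we use results in which that
component is left free:
\begin{align*}
\text{Phases I+II \cite{leta}:}\quad
&\Phi_{NC}=5.140^{+0.160}_{-0.158}{}^{+0.132}_{-0.117}\,,\\
\text{Phase III \cite{ncd}:}\quad
&\Phi_{NC}=5.54^{+0.33}_{-0.31}{}^{+0.36}_{-0.34}\,,\qquad
\Phi_{CC}=1.67^{+0.05}_{-0.04}{}^{+0.07}_{-0.08}\,.
\end{align*}
Here $\Phi_{NC}=\Phi_B$ and $\Phi_{CC}=\Phi_B\langle P\rangle_{CC}$.

To find $\langle P\rangle_{CC}$ we weight Table~\ref{tab:in} with
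$(E-1.44\,\text{MeV})^{2.3}$, which approximates the CC cross section
\cite{nakamura}. We keep $E>7.5$\,MeV, corresponding to the 6\,MeV
electron threshold of Phase III. This gives
$\langle P\rangle_{CC}=0.328\pm0.003$, where the error comes from moving
the cut by $\pm1$\,MeV. Taking the larger side of each asymmetric error,
the three determinations of $\Phi_B$ are $5.140\pm0.207$, $5.54\pm0.49$
and $5.09\pm0.29$. Their weighted mean is
\begin{equation}
\label{PhiB}
\Phi_B=5.167\pm0.159\,,
\end{equation}
and the CC value carries a weight of 0.30. The SM prediction for SK is
then $R\,\Phi_B=2.24$.

The relative error of $\Phi_{ES}/(R\,\Phi_B)$ has the following parts.
\begin{itemize}
\item SNO gives 3.1\%, SK gives 1.8\% and the threshold gives 1.2\%.
\item The error of $\theta_{12}$ shifts $P$ by 0.005. This changes $R$ by
$1.95\,\delta P$ and $\Phi_B$ by $-0.30\,\delta P/0.328$ in relative
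terms, for a net 0.5\%.
\item The error of $\Delta m^2_{21}$ and a 3\% error on $V$ give 0.2\%.
The potential $V$ is the only input from the solar model.
\item We assign a further 1.5\% to effects not treated explicitly. The
largest is the theoretical error of the deuteron cross sections, about
1\%, which is common to the three SNO numbers. The others are the shape
of $\lambda$, QED corrections (which largely cancel in \eqref{resp}), the
width of the production region, the Earth density and item (iii) above.
\end{itemize}
The sum in quadrature is 4.1\%, and we obtain
\begin{equation}
\label{fobs}
f=0.032\pm0.042\,.
\end{equation}
The data agree with the SM. As in Ref.\,\cite{gg}, we define the 90\%
C.L.\ limit by a deviation of $1.645\sigma$. For $\bar D$ known with an
error $\sigma_D$, the bound $\bar\xi<\xi_{\max}$ follows from
\begin{equation}
\label{solve}
3.02\,\xi_{\max}^2+2.26\,\bar D\,\xi_{\max}
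=0.032+1.645\sqrt{0.042^2+(2.26\,\sigma_D\,\xi_{\max})^2}\,.
\end{equation}
In all cases below, the difference of the two sides is convex in
$\xi_{\max}$ and negative at zero, so the positive root is unique. By
\eqref{xi} and \eqref{signal},
\begin{equation}
\label{glimit}
g_{Z'}<8.69\times10^{-5}\sqrt{\xi_{\max}\left(m_{Z'}^2/\text{MeV}^2+7.6\right)}\,.
\end{equation}

We take $\theta_{23}$ and $\delta_{CP}$ from NuFIT~7.0 with the
atmospheric tables included \cite{nufit}. Both are determined essentially
by CC data. For the normal ordering (NO),
$s_{23}^2=0.480^{+0.025}_{-0.015}$ and
$\delta_{CP}=(211^{+27}_{-39})^\circ$ give $\bar D=0.117$. We set
$\sigma_D=0.07$, the downward shift when both parameters move by
$1\sigma$ in the unfavorable direction. Then $\xi_{\max}=0.154$, and our
main result is
\begin{equation}
\label{main}
g_{Z'}<3.4\times10^{-5}\sqrt{m_{Z'}^2/\text{MeV}^2+7.6}
\qquad(90\%\ \text{C.L., NO}).
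\end{equation}

The inverted ordering (IO) is disfavored in that fit by
$\Delta\chi^2=14.2$, or by 5.0 without the atmospheric tables. For it,
$s_{23}^2=0.548^{+0.012}_{-0.016}$ and
$\delta_{CP}=(277^{+21}_{-23})^\circ$ give $\bar D=-0.073$ and
$\sigma_D=0.05$. The likelihood of $\theta_{23}$ and $\delta_{CP}$ is not
Gaussian, so Table~\ref{tab:lim} also lists two fixed values. One is
$\bar D=0$. The other is the worst case, $\bar D=-0.214$, obtained for
$\cos\delta_{CP}=1$ and $s_{23}^2=0.587$, the upper end of all the
$3\sigma$ ranges in Ref.\,\cite{nufit}.

The limit \eqref{main} is stable against our approximations. Taking the
extreme threshold $T_0=7.5$\,MeV weakens it by 5\% at $m_{Z'}=10$\,MeV
and by 7\% at 5\,MeV. Doubling the assigned 1.5\% error weakens it by
3\%. So does using the flux $2.336\pm0.044$ from all four SK phases.

\begin{table}[htb]
\centering\small
\begin{tabular}{l|c|ccc}
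&&\multicolumn{3}{c}{$10^4\,g_{Z'}$ at $m_{Z'}=$}\\
&$\xi_{\max}$&5\,MeV&10\,MeV&20\,MeV\\\hline
Borexino, 23\% excess as in \cite{gg}&0.36&2.6&5.2&10.5\\
Borexino, LZ Sun as in \cite{amaral}&0.35&2.6&5.1&10.3\\
Borexino, HZ Sun as in \cite{amaral}&0.254&2.2&4.4&8.8\\\hline
{\bf This work, NO}&{\bf 0.154}&{\bf 1.9}&{\bf 3.5}&{\bf 6.9}\\
This work, $\bar D=0$&0.183&2.1&3.9&7.5\\
This work, IO&0.222&2.3&4.2&8.3\\
This work, worst case&0.280&2.6&4.8&9.3
\end{tabular}
\caption{Upper limits at 90\% C.L. The Borexino rows are recomputed from
\eqref{Be} with the same statistical convention, not read off the
published curves. The first neglects interference, and the next two use
the NO parameters.\label{tab:lim}}
\end{table}

{\bf 5.} For a direct comparison we apply the same formulas to the
${}^7$Be line, with $E=0.862$\,MeV and $V=6.16\times10^{-12}$\,eV
\cite{hls}. This gives $c=0.26$ and $P=0.528$, in agreement with
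Ref.\,\cite{kelly}. We integrate over all recoil energies, which favors
Borexino, and find
\begin{equation}
\label{Be}
f_{\rm Be}=1.76\,\xi^2+1.04\,D_{\rm Be}\,\xi\,,\qquad
D_{\rm Be}=0.40\cos2\theta_{23}+0.035\sin2\theta_{23}\cos\delta_{CP}\,,
\end{equation}
with $\xi$ taken at $2m_eT\approx0.3$\,MeV$^2$. The interference is
small, since $D_{\rm Be}=-0.014$ for NO and $-0.035$ for IO.

The Phase-II rate is $48.3\pm1.1^{+0.4}_{-0.7}$ counts per day per
100\,t. The predictions are $47.9\pm2.8$ (HZ) and $43.7\pm2.5$ (LZ)
\cite{bx2,b16}, so $f_{\rm Be}<0.115$ and $f_{\rm Be}<0.22$,
respectively. The Phase-I flux,
$(4.84\pm0.24)\times10^9$\,cm$^{-2}$s$^{-1}$ \cite{bx1}, gives the
slightly stronger values 0.11 and 0.21, which we use in
Table~\ref{tab:lim}.

The limit \eqref{main} is stronger than that of Ref.\,\cite{gg} for
$m_{Z'}>2.3$\,MeV, and stronger than the HZ limit for
$m_{Z'}>3.3$\,MeV. At large mass the gains in the coupling are
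\begin{equation}
\label{gain}
\left(\frac{0.36}{0.154}\right)^{1/2}=1.53\qquad\text{and}\qquad
\left(\frac{0.254}{0.154}\right)^{1/2}=1.28\,,
\end{equation}
or factors of 5.5 and 2.7 in $g_{Z'}^4$. For IO the gain over the HZ
limit is at most 8\% and starts near 6.5\,MeV. In the worst case we do
not improve on the HZ limit, although we still improve on
Ref.\,\cite{gg} above 5\,MeV.

For lighter $Z'$, Borexino remains more sensitive because its momentum
transfer is smaller. The flux \eqref{PhiB} helps here too. Serenelli,
Pe\~na-Garay and Haxton \cite{sph} showed that in the SSM
\[
\Phi_{\rm Be}/\Phi_B^{0.465}\propto
S_{11}^{0.209}S_{33}^{-0.240}S_{34}^{0.478}S_{17}^{-0.465}S_{e7}^{0.465},
\]
where $S_{ij}$ are the nuclear $S$-factors. The dependence on opacity and
on the abundances nearly cancels in this ratio. The HZ and LZ models have
$\Phi_B=5.46$ and 4.50 \cite{b16}. Rescaling their Borexino predictions
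to \eqref{PhiB} gives
\[
47.9\left(\frac{5.167}{5.46}\right)^{0.465}=46.7\,,\qquad
43.7\left(\frac{5.167}{4.50}\right)^{0.465}=46.6\,,
\]
so the two models agree.

The errors of the five $S$-factors are 1\%, 5.2\%, 5.2\%, 4.7\% and 2\%
\cite{b16}, and together they contribute 3.7\%. We add 2.7\% from
Borexino, 1.6\% from $\Phi_B$ and 0.5\% from $P$, and obtain
\begin{equation}
\label{thermo}
f_{\rm Be}=0.035\pm0.050\,,\qquad f_{\rm Be}<0.117\quad(90\%\ \text{C.L.}).
\end{equation}
Unlike \eqref{main}, this relies on the SSM nuclear rates, but it holds
for either metallicity. It strengthens the limit of Ref.\,\cite{gg} by
$(0.23/0.117)^{1/4}=1.18$ at every mass. It also shows that the HZ limit
holds, to within 2\% in the coupling, without assuming a high
metallicity.

The benchmark points $(m_{Z'},g_{Z'})=(11\,\text{MeV},\,5\times10^{-4})$
and $(9\,\text{MeV},\,4\times10^{-4})$, proposed for the IceCube spectrum
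\cite{araki}, were left open in Ref.\,\cite{gg}. They have
$\xi(\bar T)=0.26$ and $0.24$. The ${}^8$B data exclude both at 90\%
C.L.\ for either ordering, though not for the worst-case mixing
parameters.

With the same convention, $(g-2)_\mu$ requires
$\Delta a_\mu<142\times10^{-11}$, which means $g_{Z'}<3.8\times10^{-4}$
at 10\,MeV. The NA64 muon beam limit is about $6\times10^{-4}$
\cite{na64}. Thus \eqref{main} is the strongest laboratory limit known to
us between about 3 and 11\,MeV. Cosmology and white dwarf cooling also
constrain this region, under different assumptions \cite{escudero,wd},
and we do not claim to supersede them.

To conclude, SK, SNO and JUNO together test the $L_\mu$-$L_\tau$ boson
without any predicted solar flux, and for the favored mixing parameters
they do so more sensitively than Borexino. Our treatment uses total rates
only, brackets the SK response and approximates the likelihood of
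$\theta_{23}$ and $\delta_{CP}$. A spectral fit could refine all three.
The dominant error is now the experimental error of $\Phi_B$, so a better
CC or NC measurement of ${}^8$B neutrinos would tighten the limit
directly through \eqref{solve}.

\end{document}
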